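\documentclass[a4paper,12pt]{scrartcl}

\usepackage[left=2.5cm,right=2.5cm,top=2.7cm,bottom=2.7cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\setkomafont{disposition}{\normalfont\bfseries}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{deph}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Lan}{Lan}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\cat}[1]{{\mathsf{#1}}}
\newcommand{\psh}[1]{\widehat{\mathsf{#1}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}

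\title{Diagrams of small presheaves are Kan extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subtitle{A short proof of the Perrone--Tholen theorem on partial colimits}

\begin{document}

\maketitle

\begin{abstract}
 A theorem of Perrone and Tholen identifies the ``partial colimits'' in a cocomplete category, that is, the partial evaluations for the monad of small presheaves, with left Kan extensions of small diagrams. Their proof passes through a second monad, the monad of diagrams, and relies on opfibrations and on confinal functors.

 We give a short proof which needs none of these, and which holds in the same generality, for every locally small category with small colimits. It rests on one observation: every small diagram of small presheaves is a left Kan extension of a small diagram of representables. The only background is the Yoneda lemma and the colimit formula for Kan extensions.
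\end{abstract}

\tableofcontents

\section{Introduction}

The value of a pointwise left Kan extension $\Lan_F D$ at an object $K$ is the colimit of $D$ over the comma category $F/K$. Passing from $D$ to $\Lan_F D$ therefore looks like an intermediate step in computing the colimit of $D$. Monads have a general notion of such an intermediate step, the \emph{partial evaluation} of Fritz and Perrone \cite{FP20}. The main result of Perrone and Tholen \cite[Theorem~5.10]{PT21} is that, for the monad $\cat{P}$ of small presheaves, the two ideas agree: a small presheaf $P$ on a cocomplete category $\cat{C}$ can be partially evaluated to $Q$ exactly when $P$ is the free colimit of some diagram $D$, and $Q$ is the free colimit of some left Kan extension of $D$.

Their proof, which is the only one that we know of, first treats the monad of diagrams, where partial evaluations are Kan extensions along split opfibrations. The result is then transported to $\cat{P}$ along a morphism of monads. In one direction this requires replacing an arbitrary functor by a split opfibration. In the other it requires lifting a diagram of presheaves to a strictly functorial diagram of small diagrams.

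Here we work with presheaves throughout. An object of $\cat{PPC}$ is, by definition, the free colimit of a small diagram $H:\cat{K}\to\cat{PC}$. Writing $y$ for the Yoneda embedding, we show that these diagrams are precisely the ones of the form
$$
H \;\cong\; \Lan_F(yD), \qquad\mbox{where}\qquad \cat{K}\xleftarrow{\;F\;}\cat{J}\xrightarrow{\;D\;}\cat{C} \quad\mbox{and $\cat{J}$ is small.}
$$
The partial evaluation given by such an $H$ goes from the free colimit of $D$ to the free colimit of $\Lan_F D$, and so both implications of the theorem follow together.

The tools are classical, and our contribution is the proof obtained by combining them. A small presheaf is determined by its restriction to a small full subcategory; see \cite[Proposition~4.83]{Kel82} and \cite[Section~2]{DL07}. The latter reference also takes unions of such subcategories, as we do. Our category $\cat{J}$ is the category of elements, or tabulator, of a profunctor \cite{GP99}. For small $\cat{C}$, the displayed formula is a version of the known fact that a profunctor can be recovered from the two projections of its category of elements; see for example \cite[Section~5]{Kou14} and \cite[Example~2.1.16]{HN23}. We prove what we need of these facts directly, and we use no result of \cite{PT21}.

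\paragraph{Outline.}
\addcontentsline{toc}{subsection}{Outline}
In Section~\ref{images} we recall the definitions of image presheaves and of the structure maps of $\cat{P}$, and derive two consequences of the Yoneda lemma. In Section~\ref{partial} we state and prove the theorem (Theorem~\ref{main}), the key step being Lemma~\ref{everyH}. We then compare the argument with the original one, and with a construction from probability.

\paragraph{Categorical setting, notation, and conventions.}
\addcontentsline{toc}{subsection}{Categorical setting, notation, and conventions}
The letter $\cat{C}$ stands for a locally small category, which may be large. A \emph{diagram} is a functor with small domain, and \emph{cocomplete} means that every diagram has a colimit. Colimits are chosen whenever needed.

We write $\psh{C}=[\cat{C}^\op,\cat{Set}]$. This category need not be locally small, but it has all small colimits, computed pointwise. The Yoneda embedding is $y:\cat{C}\to\psh{C}$, and for a presheaf $X$ we identify the elements of $X(C)$ with the morphisms $yC\to X$.

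A left Kan extension of $G:\cat{J}\to\cat{E}$ along $F:\cat{J}\to\cat{K}$ is a functor $\Lan_F G:\cat{K}\to\cat{E}$ with a bijection
$$
\Nat(\Lan_F G,E)\;\cong\;\Nat(G,EF),
$$
natural in $E:\cat{K}\to\cat{E}$. If $\cat{J}$ and $\cat{K}$ are small and $\cat{E}$ has small colimits, then $\Lan_F G$ exists and is pointwise: its value at $K$ is the colimit of $F/K\to\cat{J}\to\cat{E}$ \cite[Section~X.3]{Mac98}.

\section{Image presheaves}\label{images}

In this section we collect the notions which appear in the statement of the theorem. The definitions and the terminology are those of \cite[Sections~3 and~4]{PT21}. Both propositions are known, and both come from the single formula \eqref{yoneda}.

\subsection{Maps out of an image presheaf}

\begin{deph}
 The \emph{image presheaf}, or free colimit, of a diagram $D:\cat{J}\to\cat{C}$ is $\im D\coloneqq\colim (yD)\in\psh{C}$. The \emph{small} presheaves are those isomorphic to some $\im D$. They form a full subcategory $\cat{PC}$ of $\psh{C}$.
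\end{deph}

Let $\iota_J:yDJ\to\im D$ be the colimit cocone. By its universal property and the Yoneda lemma, evaluation at the elements $\iota_J$ is a bijection
\begin{equation}\label{yoneda}
 \Nat(\im D,X)\;\cong\;\lim_{J\in\cat{J}^\op}X(DJ),
\end{equation}
natural in $X\in\psh{C}$. In particular $\cat{PC}$ is locally small, and so we can form $\cat{PPC}$.

\begin{prop}\label{restriction}
 Let $D:\cat{J}\to\cat{C}$ be a diagram, and let $\cat{A}$ be a full subcategory of $\cat{C}$ containing all the objects $DJ$. For every $X\in\psh{C}$, restriction to $\cat{A}$ is a bijection
 $$
 \Nat(\im D,X)\;\longrightarrow\;\Nat\big((\im D)|_\cat{A},\,X|_\cat{A}\big).
 $$
\end{prop}

\begin{proof}
 As $\cat{A}$ is full, $(yDJ)|_\cat{A}=\Hom_\cat{A}(-,DJ)$. As colimits are pointwise, $(\im D)|_\cat{A}$ is then the image presheaf of $D$ regarded as a diagram in $\cat{A}$, with the same elements $\iota_J$. So \eqref{yoneda} identifies both sides with $\lim_J X(DJ)$ by evaluation at the $\iota_J$, and restriction does not change these values.
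\end{proof}

\subsection{The structure maps}

Suppose that $\cat{C}$ is cocomplete. The theorem involves three functors, which we list together with the universal properties that define them.
\begin{itemize}
 \item The algebra map $e:\cat{PC}\to\cat{C}$ sends $P$ to the weighted colimit $\int^{C}P(C)\otimes C$. This means that, naturally in $P$ and $C$,
 \begin{equation}\label{defe}
  \Hom_\cat{C}(eP,C)\;\cong\;\Nat(P,yC).
 \end{equation}
 It exists since, by \eqref{yoneda}, we can take $e(\im D)=\colim D$.
 \item The pushforward $e_\sharp:\cat{PPC}\to\cat{PC}$ is left Kan extension along $e^\op$. This means that, naturally in $X\in\psh{C}$,
 \begin{equation}\label{defpush}
  \Nat(e_\sharp\Phi,X)\;\cong\;\Nat(\Phi,X\circ e^\op).
 \end{equation}
 \item The multiplication $\mu:\cat{PPC}\to\cat{PC}$ is given by $(\mu\Phi)(C)=\int^{P\in\cat{PC}}\Phi(P)\times P(C)$. This means that, naturally in $C$ and in the set $S$,
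 \begin{equation}\label{defmu}
  \Hom_\cat{Set}\big((\mu\Phi)(C),S\big)\;\cong\;\Nat\big(\Phi,\;P\mapsto\Hom_\cat{Set}(P(C),S)\big).
 \end{equation}
\end{itemize}

A diagram $H:\cat{K}\to\cat{PC}$ gives two presheaves, which should not be confused. Its image $\im H$ is a presheaf on $\cat{PC}$, while its pointwise colimit $\colim H$ is a presheaf on $\cat{C}$.

\begin{prop}\label{structure}
 For every diagram $H:\cat{K}\to\cat{PC}$ we have
 $$
 \mu(\im H)\;\cong\;\colim H \qquad\mbox{and}\qquad e_\sharp(\im H)\;\cong\;\im(eH).
 $$
\end{prop}

\begin{proof}
 Put $\Phi=\im H$ and apply \eqref{yoneda} to the diagram $H$. The right-hand side of \eqref{defmu} becomes
 $$
 \lim_K\Hom_\cat{Set}\big(HK(C),S\big)\;\cong\;\Hom_\cat{Set}\big((\colim H)(C),S\big),
 $$
 naturally in $C$ and $S$. The right-hand side of \eqref{defpush} becomes
 $$
 \lim_K X(eHK)\;\cong\;\Nat\big(\im(eH),X\big),
 $$
 naturally in $X$, where we used \eqref{yoneda} again, for $eH$. Thus $\colim H$ and $\im(eH)$ have the required universal properties.
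\end{proof}

\section{Partial colimits}\label{partial}

In this section we prove the theorem, and then discuss how the proof relates to earlier work.

\subsection{Partial evaluations and Kan extensions}

\begin{deph}
 Given small presheaves $P$ and $Q$ on a cocomplete category $\cat{C}$, we call $\Phi\in\cat{PPC}$ a \emph{partial evaluation} from $P$ to $Q$ if $\mu\Phi\cong P$ and $e_\sharp\Phi\cong Q$. In that case $Q$ is called a \emph{partial colimit} of $P$.
\end{deph}

\begin{eg}
 Let $H$ be the discrete diagram with the two values $yA+yB$ and $yC$. By Proposition~\ref{structure}, $\im H$ is a partial evaluation from $yA+yB+yC$ to $y(A+B)+yC$. One of the two formal sums has been computed in $\cat{C}$, and the other one is still formal.
\end{eg}

\begin{thm}[{\cite[Theorem~5.10]{PT21}}]\label{main}
 For small presheaves $P$ and $Q$ on a cocomplete, locally small category $\cat{C}$, the following are equivalent.
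 \begin{enumerate}
  \item\label{condkan} There are small categories $\cat{J}$ and $\cat{K}$, and functors $D:\cat{J}\to\cat{C}$ and $F:\cat{J}\to\cat{K}$, with $\im D\cong P$ and $\im(\Lan_F D)\cong Q$.
  \item\label{condpev} There is a partial evaluation from $P$ to $Q$.
 \end{enumerate}
\end{thm}

We prepare the proof with two lemmas. The first one turns a pair $(F,D)$ into a diagram of small presheaves, by forming the Kan extension in $\psh{C}$ instead of in $\cat{C}$.

\begin{lemma}\label{freekan}
 Let $\cat{C}$ be cocomplete, let $\cat{J}$ and $\cat{K}$ be small, and consider functors $D:\cat{J}\to\cat{C}$ and $F:\cat{J}\to\cat{K}$. Then $H\coloneqq\Lan_F(yD):\cat{K}\to\psh{C}$ takes values in $\cat{PC}$, and
 $$
 \colim H\;\cong\;\im D,\qquad eH\;\cong\;\Lan_F D .
 $$
\end{lemma}

\begin{proof}
 By the colimit formula, $HK$ is the image presheaf of $F/K\to\cat{J}\to\cat{C}$, and so it is small. Write $\Delta X$ for the constant functor at $X\in\psh{C}$. Naturally in $X$,
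 $$
 \Nat(H,\Delta X)\;\cong\;\Nat\big(yD,(\Delta X)F\big)\;=\;\Nat(yD,\Delta X),
 $$
 so that $H$ and $yD$ have the same colimit. Finally, naturally in $E:\cat{K}\to\cat{C}$,
 $$
 \Nat(eH,E)\;\cong\;\Nat(H,yE)\;\cong\;\Nat(yD,yEF)\;\cong\;\Nat(D,EF),
 $$
 by \eqref{defe}, by the definition of $H$, and because $y$ is fully faithful.
\end{proof}

The second lemma says that every diagram of small presheaves is obtained in this way.

\begin{lemma}\label{everyH}
 Let $H:\cat{K}\to\cat{PC}$ be a diagram. There are a small category $\cat{J}$ and functors $D:\cat{J}\to\cat{C}$ and $F:\cat{J}\to\cat{K}$ such that $H\cong\Lan_F(yD)$ as functors $\cat{K}\to\psh{C}$.
 $$
 \begin{tikzcd}[sep=large]
  \cat{J} \arrow[r,"D"] \arrow[d,"F"'] & \cat{C} \arrow[d,"y"] \arrow[dl,Rightarrow,"\lambda"',shorten <=1.2em,shorten >=1.2em] \\
  \cat{K} \arrow[r,"H"'] & \psh{C}
 \end{tikzcd}
 $$
\end{lemma}

\begin{proof}
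 Write each $HK$ as the image presheaf of some diagram, and let $\cat{A}$ be the full subcategory of $\cat{C}$ on all the objects which occur in these diagrams. Since $\cat{K}$ is small and $\cat{C}$ is locally small, $\cat{A}$ is small. By Proposition~\ref{restriction}, for all $K\in\cat{K}$ and $X\in\psh{C}$,
 \begin{equation}\label{extend}
  \mbox{every morphism $HK|_\cat{A}\to X|_\cat{A}$ extends uniquely to a morphism $HK\to X$.}
 \end{equation}

 Let $\cat{J}$ be the comma category $(y|_\cat{A})/H$. Explicitly,
 \begin{itemize}
  \item an object is a triple $(A,K,x)$ with $A\in\cat{A}$, $K\in\cat{K}$ and $x:yA\to HK$;
  \item a morphism $(A,K,x)\to(A',K',x')$ is a pair $(a:A\to A',\,k:K\to K')$ such that $Hk\circ x=x'\circ ya$.
 \end{itemize}
 This category is small. Let $D(A,K,x)=A$ and $F(A,K,x)=K$ be the projections, and let $\lambda:yD\Rightarrow HF$ be the natural transformation with component $x$ at $(A,K,x)$.

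 We check that $\lambda$ is universal. Take $G:\cat{K}\to\psh{C}$ and $\alpha:yD\Rightarrow GF$, and denote the component of $\alpha$ at $(A,K,x)$ by $\alpha_K(x):yA\to GK$. We need a unique $\beta:H\Rightarrow G$ with $\beta F\circ\lambda=\alpha$, that is, with
 \begin{equation}\label{factor}
  \beta_K\circ x\;=\;\alpha_K(x)\qquad\mbox{for all }(A,K,x)\in\cat{J}.
 \end{equation}
 Naturality of $\alpha$ along $(a,\id):(A',K,x\circ ya)\to(A,K,x)$, for $a:A'\to A$ in $\cat{A}$, reads
 $$
 \alpha_K(x\circ ya)\;=\;\alpha_K(x)\circ ya .
 $$
 In other words, $x\mapsto\alpha_K(x)$ is a morphism of presheaves $HK|_\cat{A}\to GK|_\cat{A}$. By \eqref{extend}, for each $K$ there is exactly one $\beta_K:HK\to GK$ satisfying \eqref{factor}. Naturality of $\alpha$ along $(\id,k):(A,K,x)\to(A,K',Hk\circ x)$, for $k:K\to K'$ in $\cat{K}$, reads
 $$
 \alpha_{K'}(Hk\circ x)\;=\;Gk\circ\alpha_K(x).
 $$
 In other words, the morphisms $\beta_{K'}\circ Hk$ and $Gk\circ\beta_K$ from $HK$ to $GK'$ agree on $\cat{A}$. By \eqref{extend} they are equal, and so $\beta$ is natural.
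\end{proof}

The theorem now follows.

\begin{proof}[Proof of Theorem~\ref{main}]
 Whenever $H\cong\Lan_F(yD)$, with $\cat{J}$ and $\cat{K}$ small, Proposition~\ref{structure} and Lemma~\ref{freekan} give
 \begin{equation}\label{endpoints}
  \mu(\im H)\cong\colim H\cong\im D
  \qquad\mbox{and}\qquad
  e_\sharp(\im H)\cong\im(eH)\cong\im(\Lan_F D).
 \end{equation}
 \begin{itemize}
  \item $\ref{condkan}\Rightarrow\ref{condpev}$: Given $F$ and $D$, let $H=\Lan_F(yD)$. By \eqref{endpoints}, $\im H$ is a partial evaluation from $P$ to $Q$.
  \item $\ref{condpev}\Rightarrow\ref{condkan}$: A partial evaluation $\Phi$ is a small presheaf on $\cat{PC}$, so that $\Phi\cong\im H$ for some diagram $H:\cat{K}\to\cat{PC}$. Take $F$ and $D$ as in Lemma~\ref{everyH}. By \eqref{endpoints}, $\im D\cong\mu\Phi\cong P$ and $\im(\Lan_F D)\cong e_\sharp\Phi\cong Q$. \qedhere
 \end{itemize}
\end{proof}

\begin{remark}
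 The original proof shows in addition that $F$ can be taken to be a split opfibration, and so does this one. In the category $\cat{J}$ of Lemma~\ref{everyH}, a morphism $(a,k'\circ k)$ out of $(A,K,x)$ factors through $(\id,k):(A,K,x)\to(A,K',Hk\circ x)$ by a unique morphism over $k'$, namely $(a,k')$. Hence the morphisms $(\id,k)$ are opcartesian. They include the identities and are closed under composition, and so they form a splitting.
\end{remark}

\begin{remark}
 We have not used the fact that $\cat{PC}$ is cocomplete, so no size argument is hidden there. On the contrary, Lemma~\ref{everyH} and the isomorphism $\colim H\cong\im D$ prove that small colimits of small presheaves are small, and in particular that $\mu$ takes values in $\cat{PC}$.
\end{remark}

\subsection{Comparison with the original proof}

In \cite{PT21}, both implications go through the category $\cat{Diag(Diag(C))}$ of diagrams of diagrams. They use the corresponding theorem for the monad of diagrams \cite[Theorem~5.5]{PT21}, which rests on the Grothendieck correspondence and on the fiberwise formula for Kan extensions along opfibrations. They also use the compatibility of $\im$ with the two monad structures \cite[Section~4.6]{PT21}. None of this is needed above. Each implication has moreover a technical lemma of its own, which we avoid for the following reasons.
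\begin{itemize}
 \item For $\ref{condkan}\Rightarrow\ref{condpev}$, a pair $(F,D)$ has to be turned into a diagram of diagrams. To this end, \cite[Lemma~5.11]{PT21} replaces $F$ by a split opfibration, proves that the replacement is confinal, and compares the two Kan extensions. In $\psh{C}$, instead, one can extend along $F$ as it stands.
 \item For $\ref{condpev}\Rightarrow\ref{condkan}$, the categories of elements of the presheaves $HK$ may be large. In \cite[Lemma~5.12]{PT21} each of them is cut down to a small confinal subcategory. These are then enlarged so as to depend functorially on $K$, after which confinality and naturality have to be checked. We cut down $\cat{C}$ itself, once, and keep \emph{all} the elements over $\cat{A}$. Every morphism of presheaves preserves these, so there is nothing to repair.
\end{itemize}

\subsection{Comparison with probability}

Perrone and Tholen relate their theorem to the description of partial evaluations of probability measures by conditional expectations \cite[Section~5.4]{PT21}, for which see also \cite{FP20}. The proof given here fits this analogy, which we mention only as a guide to intuition.

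Consider a probability distribution $w$ on a finite set $\Omega'$, and for each $k\in\Omega'$ a finitely supported distribution $h_k$ on a real vector space. Let $A$ be the union of the supports, and give $\Omega=A\times\Omega'$ the joint distribution $(a,k)\mapsto w(k)\,h_k(a)$. The first projection is then a random variable whose law is the mixture $\sum_k w(k)\,h_k$, and its conditional expectation given the second projection is the barycenter of $h_k$. In Lemma~\ref{everyH}, the subcategory $\cat{A}$ plays the role of the common support, the comma category $\cat{J}$ that of the joint distribution, and $D$ and $F$ are again the two projections. From this point of view $\Lan_F(yD)$ is a conditional distribution, and the isomorphism $e\circ\Lan_F(yD)\cong\Lan_F D$ says that its mean is the conditional expectation.

\end{document}
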